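\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\htop}{h_{top}}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Wid}{Widim}

\title[Entropy dichotomy in hyperspace]{On a dichotomy for entropy in the hyperspace of continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a continuous selfmap of an arbitrary compact metric space $X$, and let $\tilde f$ be the map induced on the hyperspace $C(X)$ of subcontinua. We prove that the entropy of $\tilde f$ either equals that of $f$ or is infinite, and we give an exact criterion for an increase. An increase forces $\tilde f$ to have positive mean dimension and $X$ to contain an $\infty$-od. Thus the equality of entropies, proved by Jeli\'c and Oprocha for graphs, holds on every space without $\infty$-ods, whatever its dimension. Among Peano continua it characterizes graphs.

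The dichotomy fails on the hyperspace of all compact subsets, even for homeomorphisms of continua.
\end{abstract}

\maketitle

\section{Introduction}

A continuous selfmap $f$ of a compact metric space $X$ moves sets as well as points. This gives a map $\bar f$ on the hyperspace $2^X$ of nonempty compact subsets of $X$, and its restriction $\tilde f$ to the hyperspace $C(X)$ of subcontinua. Both contain a copy of $f$, so their entropies are at least $\htop(f)$. Bauer and Sigmund \cite{BS} showed that $\htop(\bar f)=\infty$ as soon as $\htop(f)>0$. The map $\tilde f$ is more rigid: Jeli\'c and Oprocha \cite{JO} proved that $\htop(\tilde f)=\htop(f)$ whenever $X$ is a topological graph. The purpose of this paper is to describe what happens on an arbitrary space. Recall that an \emph{$\infty$-od} is a continuum $B$ with a subcontinuum $K$ such that $B\setminus K$ has infinitely many components.

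\begin{theorem}\label{thm:main}
Let $f$ be a continuous selfmap of a compact metric space $X$. Then
\[
\htop(\tilde f)=\htop(f)\qquad\text{or}\qquad\htop(\tilde f)=\infty .
\]
If $\htop(\tilde f)\neq\htop(f)$, then $\tilde f$ has positive mean dimension and $X$ contains an $\infty$-od.
\end{theorem}

The theorem of \cite{JO} was preceded by the cases of transitive graph maps \cite{KO}, of homeomorphisms of the interval and the circle \cite{LR}, and of interval and tree maps \cite{Mat}. Limit sets of $\tilde f$ on graphs were studied further in \cite{JO2}. On dendrites the equality can fail, with $\htop(f)=0$ and $\htop(\tilde f)=\infty$ \cite{AIM,AN}. The alternative $\htop(\tilde f)\in\{0,\infty\}$ is known for dendrite homeomorphisms (see the account in \cite[Section~1]{KMP}) and for Morse--Smale diffeomorphisms \cite{AB}. For the latter, the mean dimension of $\tilde f$ was computed in \cite{LaRo}. Kati\'c, Milinkovi\'c and Peri\'c \cite{KMP} give a sufficient condition for $\htop(\tilde f)=\infty$ on manifolds of dimension at least two, namely that $f$ be a homeomorphism with a wandering point. All these results restrict the space or the map, while Theorem~\ref{thm:main} restricts neither.

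There is in fact only one way in which entropy can increase.

\begin{definition}\label{def:od}
A \emph{dynamical od} for $f$ consists of a closed set $U$ and an open set $V$ with $U\subset V\subset X$, a set $I$ of nonnegative integers of positive upper density, and continua $A_i\subset X$, $i\in I$, having a common point, such that
\[
f^i(A_i)\cap U\neq\emptyset\quad\text{and}\quad f^j(A_i)\cap V=\emptyset\qquad\text{for all distinct }i,j\in I .
\]
\end{definition}

\begin{theorem}\label{thm:criterion}
If $f$ has no dynamical od, then $\htop(\tilde f)=\htop(f)$. If $f$ has a dynamical od, then $\htop(\tilde f)=\infty$ and $\mdim(\tilde f)>0$.
\end{theorem}

Dynamical ods are easy to exclude on many familiar spaces.

\begin{corollary}\label{cor:classes}
The equality $\htop(\tilde f)=\htop(f)$ holds for every continuous selfmap $f$ of $X$ in each of the following cases:
\begin{enumerate}[(1)]
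\item $X$ contains no $\infty$-od;
\item $X$ is $G$-like for some graph $G$; this covers graphs, chainable and circle-like continua, and all inverse limits of copies of $G$;
\item $X$ is a hereditarily indecomposable continuum;
\item $C(X)$ is finite-dimensional.
\end{enumerate}
\end{corollary}

Hereditarily indecomposable continua exist in every dimension \cite{Bing}, so the equality is not confined to dimension one. We also obtain the entropy on the hyperspace of sets with at most $k$ components (Corollary~\ref{cor:Ck}). For Peano continua we can list all the pairs of entropies that occur.

\begin{theorem}\label{thm:peano}
Let $X$ be a nondegenerate Peano continuum and let $\mathcal E(X)$ be the set of pairs $(\htop(f),\htop(\tilde f))$ over all continuous $f\colon X\to X$. If $X$ is a graph, then $\mathcal E(X)=\{(t,t)\colon t\in[0,\infty]\}$. Otherwise
\[
\mathcal E(X)=\{(t,t)\colon t\in[0,\infty]\}\cup\{(t,\infty)\colon t\in[0,\infty)\}.
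\]
\end{theorem}

One may ask whether the dichotomy extends to $\bar f$, where it would say that $\htop(\bar f)\in\{0,\infty\}$. On a countable space a single homoclinic orbit gives a counterexample (cf.\ \cite{KO}). On continua the known results point the other way: this alternative holds for homeomorphisms of the interval and the circle \cite{LR} and of dendrites \cite{HM}. We show that it is nevertheless false for continua in general.

\begin{theorem}\label{thm:log2}
There is a homeomorphism $f$ of a continuum with $\htop(\bar f)=\log 2$.
\end{theorem}

The proof in \cite{JO} rests on a description of all recurrent subcontinua, obtained from the structure theory of graph maps. No such theory is available in our setting, and we proceed differently. We mark a point in each continuum. Bowen's inequality \cite{Bow} then reduces the problem to the family of continua passing through one point, and this family is closed under unions. If it has positive entropy, then it contains continua that visit a given set independently along a positive proportion of times. Each of them can be grown continuously from the marked point, and their unions fill cubes whose dimension is linear in time.

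Extracting independence from positive entropy is a standard idea of local entropy theory \cite{GW,KL}. We use it through a counting argument of Alon, Hanneke, Holzman and Moran \cite{AHHM}. Independent growth of beams is the classical source of cubes in hyperspaces \cite{IN}, and it also underlies the dendrite examples quoted above. A comparable passage from positive entropy to positive mean dimension, for the induced map on measures, is due to Burguet and Shi \cite{BuSh}.

Section~\ref{sec:prelim} fixes the notation and lists the results that we quote. Section~\ref{sec:free} contains the counting lemmas, which are used in Section~\ref{sec:char} to characterize maps with a dynamical od. Theorems~\ref{thm:main} and~\ref{thm:criterion} and their corollaries are proved in Section~\ref{sec:proof}. The last two sections are devoted to Theorems~\ref{thm:peano} and~\ref{thm:log2}.

\section{Preliminaries}\label{sec:prelim}

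\subsection{Continua}
A \emph{continuum} is a nonempty compact connected metric space, possibly a singleton. A \emph{Peano continuum} is a locally connected continuum, and a \emph{dendrite} is a Peano continuum containing no simple closed curve. A \emph{graph} is a continuum which is a finite union of arcs, called edges, meeting only at their endpoints. A compact metric space $X$ is \emph{$G$-like} if for every $\epsilon>0$ there is a continuous map $X\to G$ whose fibers have diameters less than $\epsilon$. A continuum is \emph{hereditarily indecomposable} if any two of its subcontinua are disjoint or nested.

We use three classical facts. Connected open subsets of a Peano continuum are arcwise connected \cite[Chapter~VIII]{Nad}. A nondegenerate continuum is a graph if all its points have finite Menger order and all but finitely many have order at most two \cite[Theorem~9.10]{Nad}. Every dendrite, in particular every arc, is a retract of any compact metric space containing it \cite{Bor}.

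\subsection{Dynamical systems}
Throughout, $(X,d)$ is a compact metric space and $f\colon X\to X$ is continuous. We write $[n]=\{0,\dots,n-1\}$ and $d_n(x,y)=\max_{i\in[n]}d(f^i(x),f^i(y))$. The \emph{upper density} of a set $I$ is $\limsup_n|I\cap[n]|/n$.

For $K\subset X$, let $s_n(K,\epsilon)$ be the largest cardinality of a subset of $K$ whose distinct points are at $d_n$-distance greater than $\epsilon$. Put
\[
h(f,K)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log s_n(K,\epsilon),\qquad \htop(f)=h(f,X).
\]
The set $K$ need not be invariant. We refer to \cite{Wal} for the basic properties of entropy. By the variational principle, if every orbit enters a closed invariant set $Y$, then $\htop(f)=\htop(f|_Y)$.

\begin{theorem}[Bowen {\cite[Theorem~17]{Bow}}]\label{thm:bowen}
Let $F\colon Z\to Z$ and $f\colon X\to X$ be continuous maps of compact metric spaces, and let $\pi\colon Z\to X$ be a continuous surjection with $\pi\circ F=f\circ\pi$. Then
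\[
\htop(f)\le\htop(F)\le\htop(f)+\sup_{x\in X}h(F,\pi^{-1}(x)).
\]
\end{theorem}

Let $\Wid_\epsilon(X,d_n)$ be the least $k$ such that $X$ has a finite open cover by sets of $d_n$-diameter less than $\epsilon$ in which no point lies in more than $k+1$ sets. The \emph{mean dimension} \cite{LW} is
\[
\mdim(f)=\lim_{\epsilon\to0}\lim_{n\to\infty}\frac1n\Wid_\epsilon(X,d_n).
\]
It vanishes if $X$ is finite-dimensional. Lower bounds come from Lebesgue's covering theorem: if no member of a finite open cover of $[0,1]^k$ meets two opposite faces, then some point lies in at least $k+1$ members.

\subsection{Hyperspaces}
Let $N(A,\epsilon)=\{x\in X\colon d(x,A)<\epsilon\}$. The spaces $2^X$ and $C(X)$ carry the Hausdorff metric $d_H$ and are compact. The maps $\bar f(A)=f(A)$ and $\tilde f=\bar f|_{C(X)}$ are continuous, and we write $d_{H,n}(A,B)=\max_{i\in[n]}d_H(f^i(A),f^i(B))$. For $x\in X$ put
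\[
C_x=\{A\in C(X)\colon x\in A\}.
\]
The following is the theorem on order arcs, with its usual consequence; see \cite[Section~14]{IN} and \cite[Chapter~V]{Nad}.

\begin{lemma}\label{lem:orderarc}
Let $A\subsetneq B$ be continua in $X$.
\begin{enumerate}[(1)]
\item There is a continuous $\alpha\colon[0,1]\to C(X)$ with $\alpha(0)=A$, $\alpha(1)=B$ and $A\subset\alpha(t)\subset B$ for all $t$.
\item For every open set $O\supset A$ there is a continuum $L$ with $A\subsetneq L\subset B\cap O$.
\end{enumerate}
\end{lemma}

\section{Free sets of times and entropy}\label{sec:free}

In this section we bound the entropy of an arbitrary family of compact sets. Connectedness plays no role yet. By a \emph{test pair} we mean a pair $(U,V)$ of subsets of $X$ with $U$ closed, $V$ open and $U\subset V$.

\begin{definition}
Let $\mathcal F\subset2^X$ be nonempty and let $(U,V)$ be a test pair. A set $I$ of nonnegative integers is \emph{free} for $\mathcal F$ and $(U,V)$ if for every $i\in I$ there is $A_i\in\mathcal F$ such that $f^i(A_i)\cap U\ne\emptyset$ and $f^j(A_i)\cap V=\emptyset$ for all $j\in I\setminus\{i\}$. The pair $(U,V)$ is \emph{negligible} for $\mathcal F$ if the largest cardinality of a free subset of $[n]$ is $o(n)$.
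\end{definition}

Thus $f$ has a dynamical od exactly when some $C_x$ and some test pair admit a free set of positive upper density.

Let $\beta(n,k)$ be the number of subsets of $[n]$ with at most $k$ elements. By the standard binomial estimate, $k_n=o(n)$ implies $\log\beta(n,k_n)=o(n)$.

Let $\mathcal H$ be a family of pairs $(P,Q)$ of disjoint subsets of $[n]$. We say that $\mathcal H$ \emph{shatters} $S\subset[n]$ if for every $S'\subset S$ there is $(P,Q)\in\mathcal H$ with $S'\subset P$ and $S\setminus S'\subset Q$. The next lemma and its proof are from \cite{AHHM}. We include the argument for completeness.

\begin{lemma}\label{lem:AHHM}
Suppose that a nonempty family $\mathcal H$ shatters no set with more than $k$ elements. Then to each $(P,Q)\in\mathcal H$ one can assign a word $w\in\{0,1\}^{[n]}$, equal to $1$ on $P$ and to $0$ on $Q$, so that at most $\beta(n,\log_2\beta(n,k))$ different words are used.
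\end{lemma}

\begin{proof}
For $\mathcal G\subset\mathcal H$, let $\nu(\mathcal G)$ be the number of sets shattered by $\mathcal G$. Then $\nu(\mathcal H)\le\beta(n,k)$, and $\nu(\mathcal G)\ge1$ if $\mathcal G$ is nonempty. For $i\in[n]$ put
\[
\mathcal G_i^1=\{(P,Q)\in\mathcal G\colon i\in P\},\qquad \mathcal G_i^0=\{(P,Q)\in\mathcal G\colon i\in Q\}.
\]
A set shattered by one of these families does not contain $i$ and is shattered by $\mathcal G$. If $S$ is shattered by both, then $S\cup\{i\}$ is shattered by $\mathcal G$ as well. Hence $\nu(\mathcal G_i^0)+\nu(\mathcal G_i^1)\le\nu(\mathcal G)$.

Given $(P,Q)\in\mathcal H$, start with $\mathcal G=\mathcal H$ and do the following for $i=0,\dots,n-1$. Let $a\in\{0,1\}$ maximize $\nu(\mathcal G_i^a)$, with $a=0$ in case of a tie. If $(P,Q)\notin\mathcal G_i^{1-a}$, put $w_i=a$ and keep $\mathcal G$. Otherwise call $i$ a \emph{correction}, put $w_i=1-a$ and replace $\mathcal G$ by $\mathcal G_i^{1-a}$.

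The pair $(P,Q)$ always stays in $\mathcal G$, so $w$ equals $1$ on $P$ and $0$ on $Q$. Each correction at least halves $\nu(\mathcal G)$, so there are at most $\log_2\beta(n,k)$ corrections. Finally, the set of corrections determines the whole run of the procedure, and hence $w$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $(U_1,V_1),\dots,(U_p,V_p)$ be negligible for $\mathcal F$. Then for each $n$ the family $\mathcal F$ can be partitioned into $e^{o(n)}$ classes so that, for $A,B$ in the same class, $i\in[n]$ and $1\le l\le p$,
\[
f^i(A)\cap U_l\ne\emptyset\quad\Longrightarrow\quad f^i(B)\cap V_l\neq\emptyset .
\]
\end{lemma}

\begin{proof}
We can take a common refinement of $p$ partitions, so it suffices to treat one pair $(U,V)$. To $A\in\mathcal F$ attach the disjoint sets
\[
P_A=\{i\in[n]\colon f^i(A)\cap U\neq\emptyset\},\qquad Q_A=\{i\in[n]\colon f^i(A)\cap V=\emptyset\}.
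\]
Every set $S$ shattered by the pairs $(P_A,Q_A)$ is free, as one sees by taking $S'=\{i\}$ for $i\in S$. So shattered sets have $o(n)$ elements, and Lemma~\ref{lem:AHHM} uses $e^{o(n)}$ words. Group the members of $\mathcal F$ according to their words. If $A$ and $B$ have the same word, then $P_A\cap Q_B=\emptyset$, which is the required implication.
\end{proof}

\begin{lemma}\label{lem:zero}
If every test pair is negligible for $\mathcal F$, then $h(\bar f,\mathcal F)=0$.
\end{lemma}

\begin{proof}
Fix $\epsilon>0$ and choose finitely many test pairs $(U_l,V_l)$ such that the sets $U_l$ cover $X$ and $\diam V_l<\epsilon$. Let $A,B$ be in the same class of Lemma~\ref{lem:classes} and let $i\in[n]$. Any point of $f^i(A)$ lies in some $U_l$, and then $f^i(B)$ meets $V_l$. Thus $f^i(A)\subset N(f^i(B),\epsilon)$, and by symmetry $d_{H,n}(A,B)\le\epsilon$. Therefore $s_n(\mathcal F,\epsilon)\le e^{o(n)}$.
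\end{proof}

\section{Characterization of maps with a dynamical od}\label{sec:char}

We now apply the previous section to the families $C_x$. First we pass from large finite free sets to an infinite one. Then we show what a dynamical od implies for $\tilde f$, and what it implies for $X$.

\begin{lemma}\label{lem:limit}
If some test pair $(U,V)$ is not negligible for some $C_x$, then $f$ has a dynamical od.
\end{lemma}

\begin{proof}
There are $c>0$ and, for infinitely many $n$, free sets $I_n\subset[n]$ with $|I_n|\ge2cn$. Let $A_{i,n}\in C_x$, $i\in I_n$, witness that $I_n$ is free. Let $t_n\in\{0,\dots,n\}$ minimize the function $S(k)=|I_n\cap[k]|-ck$. Since $S(t_n)\le S(0)=0$ and $S(n)\ge cn$, we have $n-t_n\ge S(n)-S(t_n)\ge cn$. By minimality, the set $J_n=\{i\ge0\colon i+t_n\in I_n\}$ satisfies
\begin{equation}\label{eq:pliss}
|J_n\cap[L]|\ge cL\qquad\text{for all }L\le n-t_n .
\end{equation}
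Put $x_n=f^{t_n}(x)$. Let $B_{i,n}=f^{t_n}(A_{i+t_n,n})$ for $i\in J_n$, and $B_{i,n}=\{x_n\}$ for other $i\ge0$. All these continua contain $x_n$. For $i\in J_n$ the set $f^i(B_{i,n})$ meets $U$, while $f^j(B_{i,n})$ misses $V$ for all $j\in J_n\setminus\{i\}$.

Pass to a subsequence along which $x_n\to x'$, the indicator functions of $J_n$ converge pointwise to that of a set $I$, and $B_{i,n}\to A_i$ in $C(X)$ for every $i$. By \eqref{eq:pliss}, $|I\cap[L]|\ge cL$ for all $L$. Each $A_i$ contains $x'$. Meeting the closed set $U$ and missing the open set $V$ are closed conditions in $C(X)$. Hence $U$, $V$, $I$ and $(A_i)_{i\in I}$ form a dynamical od.
\end{proof}

\begin{lemma}\label{lem:cube}
Suppose that $f$ has a dynamical od whose continua contain the point $x$ and whose set $I$ has upper density $\rho>0$. Then $h(\tilde f,C_x)=\infty$ and $\mdim(\tilde f)\ge\rho$.
\end{lemma}

\begin{proof}
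For $i\in I$ we have $f^i(x)\notin V$, because $x\in A_j$ for $j\ne i$. In particular $V\neq X$. Put $\delta=d(U,X\setminus V)>0$ and
\[
\psi(A)=\max_{y\in A}\max\{0,\,1-d(y,U)/\delta\},\qquad A\in C(X).
\]
The function $\psi$ is $(1/\delta)$-Lipschitz for $d_H$. It equals $1$ on continua meeting $U$ and $0$ on continua missing $V$.

By Lemma~\ref{lem:orderarc} there are paths $\alpha_i\colon[0,1]\to C_x$ from $\{x\}$ to $A_i$ with $\alpha_i(t)\subset A_i$ for all $t$. The functions $\theta_i(t)=\psi(f^i(\alpha_i(t)))$ are continuous, with $\theta_i(0)=0$ and $\theta_i(1)=1$. Let $n$ be so large that $I_n=I\cap[n]$ is nonempty, and define a continuous map
\[
\Phi\colon[0,1]^{I_n}\to C_x,\qquad\Phi(t)=\bigcup_{i\in I_n}\alpha_i(t_i).
\]
The union is connected because all its terms contain $x$. For $i\in I_n$, the sets $f^i(\alpha_j(t_j))$ with $j\neq i$ miss $V$, so $\psi(f^i(\Phi(t)))=\theta_i(t_i)$. Consequently
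\begin{equation}\label{eq:expand}
d_{H,n}(\Phi(t),\Phi(t'))\ge\delta\max_{i\in I_n}|\theta_i(t_i)-\theta_i(t_i')| .
\end{equation}

Fix $m\ge1$. Each $\theta_i$ takes all the values $0,\frac1m,\dots,1$. So \eqref{eq:expand} gives $(m+1)^{|I_n|}$ elements of $C_x$ at mutual $d_{H,n}$-distance at least $\delta/m$. Hence $h(\tilde f,C_x)\ge\rho\log(m+1)$, and $m$ is arbitrary.

Finally, take a finite open cover of $C(X)$ by sets of $d_{H,n}$-diameter less than $\delta$. By \eqref{eq:expand}, no member of its preimage under $\Phi$ meets two opposite faces of the cube. Lebesgue's theorem yields $\Wid_\delta(C(X),d_{H,n})\ge|I_n|$, and so $\mdim(\tilde f)\ge\rho$.
\end{proof}

\begin{theorem}\label{thm:fiber}
The following conditions are equivalent:
\begin{enumerate}[(1)]
\item $h(\tilde f,C_x)>0$ for some $x\in X$;
\item $f$ has a dynamical od;
\item $h(\tilde f,C_x)=\infty$ for some $x\in X$.
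\end{enumerate}
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:zero} and~\ref{lem:limit} show that (1) implies (2), and Lemma~\ref{lem:cube} shows that (2) implies (3). Clearly (3) implies (1).
\end{proof}

The continua of a dynamical od may overlap in a complicated way, so an argument is needed to find an $\infty$-od. It uses only standard tools of continuum theory.

\begin{lemma}\label{lem:infod}
If $f$ has a dynamical od, then $X$ contains an $\infty$-od.
\end{lemma}

\begin{proof}
We begin with an observation.
\begin{enumerate}
\item[$(*)$] Let $K,L_1,L_2,\dots$ be continua such that each $L_i$ meets $K$, is not contained in $K$ and lies in $N(K,1/i)$. Suppose that $L_i\cap L_j\subset K$ for $i\ne j$. Then $B=K\cup\bigcup_iL_i$ is an $\infty$-od.
\end{enumerate}
Indeed, $B$ is a continuum. The nonempty sets $L_i\setminus K$ form a locally finite partition of $B\setminus K$ into relatively closed sets, so each of them is also relatively open. We now distinguish two cases.

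Suppose first that there are continua $E,M\subset X$ such that $E\cap M$ has infinitely many components. Splitting $E\cap M$ repeatedly, we find pairwise disjoint nonempty sets $P_1,P_2,\dots$ which are open and closed in $E\cap M$. The open sets
\[
O_i=\{y\in X\colon d(y,P_i)<d(y,(E\cap M)\setminus P_i)\}\supset P_i
\]
are pairwise disjoint. Let $Q_i\subset P_i$ be a component of $E\cap M$. By Lemma~\ref{lem:orderarc} there is a continuum $L_i$ with $Q_i\subsetneq L_i\subset M\cap O_i\cap N(E,1/i)$. It is not contained in $E$, since $Q_i$ is a component of $E\cap M$. So $(*)$ applies with $K=E$.

Suppose now that the intersection of any two continua in $X$ has finitely many components. Renumber the continua $A_i$ of the dynamical od and the corresponding open sets $W_i=f^{-i}(V)$ by the positive integers. Then $A_i$ meets $W_j$ if and only if $i=j$. Let $x$ be a common point of the $A_i$; it lies in no $W_j$. Let $K$ be the component of $x$ in $X\setminus\bigcup_jW_j$, and let $M_i$ be the component of $x$ in $X\setminus\bigcup_{j\ne i}W_j$. Then $K\subsetneq M_i$, because $A_i\subset M_i$.

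The continuum $E_i=\overline{\bigcup_{j\ne i}M_j}$ misses $W_i$, so
\[
K\subset E_i\cap M_i\subset X\setminus\bigcup\nolimits_jW_j .
\]
Thus $K$ is one of the finitely many components of $E_i\cap M_i$, and there is an open set $O_i$ with $O_i\cap E_i\cap M_i=K$. Choose a continuum $L_i$ with $K\subsetneq L_i\subset M_i\cap O_i\cap N(K,1/i)$. For $j\neq i$ we have $L_j\subset E_i$, hence $L_i\cap L_j\subset K$. Again $(*)$ applies.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:criterion}}\label{sec:proof}

It remains to compare $\htop(\tilde f)$ with the entropies of the families $C_x$.

\begin{lemma}\label{lem:marked}
We have $\htop(f)\le\htop(\tilde f)\le\htop(f)+\sup_{x\in X}h(\tilde f,C_x)$.
\end{lemma}

\begin{proof}
The first inequality holds because $\tilde f$ acts on singletons as $f$. The set
\[
Z=\{(x,A)\in X\times C(X)\colon x\in A\}
\]
is compact and invariant under $f\times\tilde f$. Give it the maximum metric and let $F$ be the restriction of $f\times\tilde f$ to $Z$. Both coordinate projections of $Z$ are onto. The second one gives $\htop(\tilde f)\le\htop(F)$. The fiber of the first one over $x$ is $\{x\}\times C_x$, and $h(F,\{x\}\times C_x)=h(\tilde f,C_x)$. Now apply Theorem~\ref{thm:bowen}.
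\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If $f$ has no dynamical od, then the supremum in Lemma~\ref{lem:marked} is zero by Theorem~\ref{thm:fiber}. If $f$ has one, apply Lemma~\ref{lem:cube}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\htop(\tilde f)\ne\htop(f)$. By Theorem~\ref{thm:criterion}, $f$ has a dynamical od, $\htop(\tilde f)=\infty$ and $\mdim(\tilde f)>0$. By Lemma~\ref{lem:infod}, $X$ contains an $\infty$-od.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Cases (1) and (4) follow from Theorem~\ref{thm:main}. In the other two cases, suppose that $f$ has a dynamical od with common point $x$, and pick $a_i\in A_i\cap f^{-i}(U)$. Then $a_i\notin A_j$ for $j\ne i$. So no two of the $A_i$ are nested, which is impossible in case (3).

In case (2), let $G$ have $k$ edges and keep only $2k+3$ of the indices. Take $g\colon X\to G$ with fibers so small that $g(a_i)\notin g(A_j)$ for any two distinct indices kept. After making $g(x)$ a vertex, we have at most $k+1$ edges. So some edge contains three distinct points $g(a_i),g(a_j),g(a_l)$, in this order. The open subarc between $g(a_i)$ and $g(a_l)$ is open in $G$, and it contains $g(a_j)$ but not $g(x)$. The continuum $g(A_j)$ contains both $g(a_j)$ and $g(x)$. It must therefore contain $g(a_i)$ or $g(a_l)$, a contradiction.
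\end{proof}

Note that this proof of case (2) does not rely on \cite{JO}, so it gives a new proof of the main theorem of that paper.

Let $\tilde f_k$ be the restriction of $\bar f$ to the closed invariant family of sets with at most $k$ components. An example in which the entropies of these maps increase strictly with $k$ is given in \cite{KMP}. They can now be computed in general.

\begin{corollary}\label{cor:Ck}
For every $k\ge1$ we have $\htop(\tilde f_k)=k\htop(\tilde f)$. This number equals $k\htop(f)$ if $f$ has no dynamical od, and is infinite otherwise.
\end{corollary}

\begin{proof}
The map $(A_1,\dots,A_k)\mapsto A_1\cup\dots\cup A_k$ shows that $\tilde f_k$ is a factor of the $k$-fold product of $\tilde f$. Hence $\htop(\tilde f)\le\htop(\tilde f_k)\le k\htop(\tilde f)$, which settles the case where $f$ has a dynamical od. Otherwise $\htop(\tilde f)=\htop(f)$. The map $(x_1,\dots,x_k)\mapsto\{x_1,\dots,x_k\}$ has finite fibers and sends the $k$-fold product of $f$ onto a subsystem of $\tilde f_k$. Theorem~\ref{thm:bowen} then gives $\htop(\tilde f_k)\ge k\htop(f)$.
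\end{proof}

\section{Proof of Theorem~\ref{thm:peano}}\label{sec:peano}

We first show that a Peano continuum other than a graph contains an infinite star or an infinite comb. Statements of this kind are well known, and we prove the form that we need.

\begin{lemma}\label{lem:comb}
Let $X$ be a nondegenerate Peano continuum which is not a graph. Then $X$ contains a set $T$ and arcs $J_0,J_1,\dots$ with $\diam J_n\to0$ such that $J_n\cap T=\{b_n\}$ for an endpoint $b_n$ of $J_n$, the sets $J_n\setminus\{b_n\}$ are pairwise disjoint, and one of the following holds:
\begin{enumerate}[(1)]
\item $T$ is a single point $b$;
\item $T$ is an arc from $b_0$ to a point $b$, and $b_n$ tends to $b$ strictly monotonically along $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $S\subset X$ be closed and let $O$ be a connected open set meeting $\partial S$. Then $O$ contains an arc which meets $S$ exactly in one of its endpoints, and this endpoint lies in $\partial S$. Indeed, follow an arc in $O$ from a point of $O\setminus S$ until it first reaches $S$.

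By a \emph{star} with vertex $p$ we mean the union of $\{p\}$ and finitely many arcs, its legs, which start at $p$ and are otherwise disjoint.

Suppose that some star $S\subset X$ has infinite boundary. Then some leg $E$ contains infinitely many points of $\partial S$. So there are pairwise disjoint connected open sets $O_n$ meeting $\partial S$, with $O_n\cap S\subset E$ and $\diam O_n\to0$. Each $O_n$ contains an arc $J_n$ meeting $S$ only in an endpoint $b_n\in E$. Passing to a subsequence for which $(b_n)$ is monotone in $E$, we obtain (2).

Suppose that all stars have finite boundary. If every point of $X$ were interior to a star with vertex at that point, then finitely many such interiors would cover $X$. All points would then have finite order, and all but finitely many would have order at most two, so $X$ would be a graph. Hence there is a point $b$ which lies in the boundary of every star with vertex $b$.

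Given a star $S_n=\{b\}\cup J_0\cup\dots\cup J_{n-1}$ with vertex $b$, choose a connected open set $O$ of diameter less than $2^{-n}$ with $O\cap\partial S_n=\{b\}$. It contains an arc $J_n$ which starts at $b$ and has no other point in $S_n$. By induction we obtain (1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:peano}]
By Theorem~\ref{thm:main} and Corollary~\ref{cor:classes}, no pairs other than those listed can occur. We have to realize all of them. For $t\in[0,\infty]$ fix a continuous map $\varphi\colon[0,1]\to[0,1]$ with
\[
\varphi(0)=0,\qquad\varphi([0,1])\subset[0,\tfrac12],\qquad\htop(\varphi)=t .
\]
To get one, take a selfmap of $[0,\frac12]$ with entropy $t$ fixing $0$, and extend it by a constant.

Identify an arc $J\subset X$ with $[0,1]$, let $r\colon X\to J$ be a retraction, and put $f=\varphi\circ r$. Then $f(X)\subset J$ and $\tilde f(C(X))\subset C(J)$. So $\htop(f)=t$ and $\htop(\tilde f)=\htop(\tilde\varphi)=t$.

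Now assume that $X$ is not a graph. In the notation of Lemma~\ref{lem:comb}, the set $D=T\cup\bigcup_nJ_n$ is a dendrite. Identify $J_0$ with $[0,1]$ so that $b_0=0$. Define $g\colon D\to D$ as follows. It equals $\varphi$ on $J_0$, fixes $b$, and maps each $J_{n+1}$ homeomorphically onto $J_n$ with $g(b_{n+1})=b_n$. If $T$ is an arc, then $g$ also collapses the subarc $[b_0,b_1]$ to $b_0$ and maps each $[b_{n+1},b_{n+2}]$ homeomorphically onto $[b_n,b_{n+1}]$. The map $g$ is continuous because $\diam J_n\to0$, and $g(T)=T$.

Let $r\colon X\to D$ be a retraction and put $f=g\circ r$. Every orbit of $f$ enters $J_0\cup\{b\}$, so $\htop(f)=t$. Put
\[
U=\{1\}\subset J_0,\qquad V=r^{-1}\bigl((\tfrac12,1]\bigr),\qquad A_i=T\cup J_i\quad(i\ge0).
\]
Then $f^j(A_i)=T\cup J_{i-j}$ for $j\le i$, and $f^j(A_i)\subset T\cup[0,\frac12]$ for $j>i$. This is a dynamical od with $I=\{0,1,2,\dots\}$. Hence $\htop(\tilde f)=\infty$.
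\end{proof}

\begin{remark}
Without local connectedness, the presence of an $\infty$-od does not guarantee a map with $\htop(\tilde f)>\htop(f)$. Let $M$ be Cook's continuum \cite{Cook}, in which every nonconstant continuous map from a subcontinuum into $M$ is the inclusion. Choose pairwise disjoint nondegenerate subcontinua $K_n\subset M$ with $\diam K_n\to0$, and glue them at one point $p$ to obtain an $\infty$-od $X$. Let $f\colon X\to X$ be continuous. Composing $f$ with the retractions $X\to K_n$ which collapse all other pieces to $p$, we see that $f$ is constant or the identity on each piece. Hence $f\circ f=f$, and $\htop(\tilde f)=\htop(f)=0$.
\end{remark}

\section{Proof of Theorem~\ref{thm:log2}}\label{sec:log2}

Let $\sigma$ be the shift on $[0,1]^{\mathbb Z}$, given by $(\sigma y)_k=y_{k+1}$. Let $\mathbf 0$ be the zero sequence, and let $e$ be the sequence with $e_0=1$ and all other entries zero. The closed set
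\[
Y=\{\mathbf 0\}\cup\{\sigma^ke\colon k\in\mathbb Z\}
\]
is the countable system mentioned in the Introduction. We embed it in an invariant continuum whose other points are so recurrent that they add no entropy to $\bar\sigma$. The use of slowly varying blocks goes back to Katznelson and Weiss \cite{KW}.

\subsection{The construction}
We define integers $R_m\geq 0$ and paths $\gamma_m\colon[0,1]\to[0,1]^{\mathbb Z}$, $m\ge1$, continuous in the supremum norm. They will satisfy $\gamma_m(0)=\mathbf 0$ and $\gamma_m(1)=e$, and every $\gamma_m(t)$ will vanish outside $[-R_m,R_m]$. Start with $\gamma_1(t)=te$, $R_1=0$ and $q_0=1$.

Given $\gamma_m$ and $R_m$, choose a multiple $q_m$ of $q_{m-1}$ and an integer $L_m\ge m$ such that
\begin{gather}
q_m\ge(m+1)(2R_m+1),\label{eq:q}\\
\|\gamma_m(t)-\gamma_m(t')\|_\infty\le1/m\quad\text{whenever }|t-t'|\le m/L_m.\label{eq:L}
\end{gather}
For $s\in[0,1]^{\mathbb Z}$ put
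\[
\Gamma_m(s)=\sum_{j\in\mathbb Z}\sigma^{-jq_m}\gamma_m(s_j).
\]
The $j$-th term vanishes outside the \emph{block} $[jq_m-R_m,jq_m+R_m]$, and these blocks are pairwise disjoint. The map $\Gamma_m$ is continuous in the product topology, and $\sigma^{q_m}\Gamma_m(s)=\Gamma_m(\sigma s)$.

For $t\in[0,1]$ define a sequence $u^t$ by
\[
u^t_j=\max\{0,\min\{t,\,1-|j|/L_m\}\},
\]
and let $v^t$ be obtained from $u^t$ by changing the entry at $j=0$ to $1$. Then $u^0=\mathbf 0$, $u^1=v^1$ and $v^0=e$. We complete the inductive step by setting $R_{m+1}=L_mq_m+R_m$ and
\[
\gamma_{m+1}(t)=\begin{cases}\Gamma_m(u^{2t}),&0\le t\le\frac12,\\ \Gamma_m(v^{2-2t}),&\frac12\le t\le1.\end{cases}
\]

Let $X_m=\{\sigma^a\Gamma_m(s)\colon a\in\mathbb Z,\ s\in[0,1]^{\mathbb Z}\}$. It suffices to take $a\in[q_m]$, so $X_m$ is a finite union of continua containing $\mathbf 0$. Thus $X_m$ is a continuum, $\sigma(X_m)=X_m$ and $Y\subset X_m$.

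The integer $N_m=q_{m+1}/q_m$ exceeds $2L_m$, by \eqref{eq:q} for $m+1$. Every $y\in X_{m+1}$ has the form $\sigma^a\Gamma_m(s)$, where $s$ is a sum of disjointly supported translates of sequences $u^t$ or $v^t$, one centered at each multiple of $N_m$, with $t$ depending on the multiple. Replacing each $v^t$ by $u^t$, we get a sequence $\hat s$ such that, for all $j$,
\begin{equation}\label{eq:slow}
|\hat s_{j+1}-\hat s_j|\le1/L_m,\qquad\text{and}\qquad s_j\neq\hat s_j\ \Longrightarrow\ N_m\mid j\ \text{ and }\ s_j=1 .
\end{equation}
In particular $X_{m+1}\subset X_m$. For the rest of the section we put
\[
X=\bigcap_{m\geq 1}X_m,\qquad f=\sigma|_X .
\]
Then $X$ is a continuum containing $Y$, and $f$ is a homeomorphism.

\subsection{The entropy}
The first lemma expresses the recurrence of points outside $Y$.

\begin{lemma}\label{lem:return}
Let $y\in X$ and $r\geq 0$, and suppose that no element of $Y$ agrees with $y$ on $[-r,r]$. If $m>2r$, then all but at most one of the integers $l\in[-m,m]$ satisfy
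\[
|(\sigma^{lq_m}y)_k-y_k|\le1/m\qquad\text{for all }|k|\le r .
\]
\end{lemma}

\begin{proof}
Write $y=\sigma^a\Gamma_m(s)$ with $s$ as in \eqref{eq:slow}. By \eqref{eq:q}, consecutive blocks are at distance $q_m-2R_m>2r$, so the window $[a-r,a+r]$ meets at most one block. It does meet one, say the $j$-th, since $y$ does not agree with $\mathbf 0$ on $[-r,r]$. Moreover $s_j\ne1$, since $y$ does not agree there with a shift of $e$. Hence $s_j=\hat s_j$.

As $N_m>2m$, at most one of the numbers $j+l$ with $|l|\le m$ is divisible by $N_m$. For all other $l$, \eqref{eq:slow} gives $|s_{j+l}-s_j|\le m/L_m$. On $[-r,r]$ the sequences $y$ and $\sigma^{lq_m}y$ agree with $\sigma^{a-jq_m}\gamma_m(s_j)$ and $\sigma^{a-jq_m}\gamma_m(s_{j+l})$, respectively. So \eqref{eq:L} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:negligible}
Let $z=\mathbf 0$ or $z\in X\setminus Y$, and let $\epsilon>0$. There is a test pair $(U,V)$, negligible for $2^X$, with $z\in\Int U$ and $\diam V<\epsilon$.
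\end{lemma}

\begin{proof}
Put
\[
U=\{y\in X\colon\max_{|k|\le r}|y_k-z_k|\le\eta\},\qquad V=\{y\in X\colon\max_{|k|\le r}|y_k-z_k|<2\eta\}.
\]
Take $r$ so large and $\eta>0$ so small that $\diam V<\epsilon$ and, in case $z\notin Y$, also $V\cap Y=\emptyset$. Let $I\subset[n]$ be a nonempty free set, with witnesses $A_i$.

Suppose that $z=\mathbf 0$. Fix $i\in I$ and $y\in A_i$. For every $j\in I\setminus\{i\}$ we have $\sigma^jy\notin V$, so $y$ has a nonzero entry in $[j-r,j+r]$. Since $y\in X_m$, at most $2R_m+1$ of any $q_m$ consecutive entries of $y$ are nonzero. By \eqref{eq:q}, for every $m$,
\[
|I|\le1+(2r+1)\Bigl(\frac{n+2r}{m+1}+2R_m+1\Bigr).
\]

Suppose that $z\notin Y$, and let $m>\max\{2r,1/\eta\}$. Fix $i\in I$ and $y\in\sigma^i(A_i)\cap U$. No element of $Y$ agrees with $y$ on $[-r,r]$, because $V\cap Y=\emptyset$. By Lemma~\ref{lem:return}, $\sigma^{lq_m}y\in V$ for all but at most one $l\in[-m,m]$. On the other hand, $\sigma^{j-i}y\notin V$ for all $j\in I\setminus\{i\}$. As $i\in I$ was arbitrary, an arithmetic progression with $m$ terms and difference $q_m$ contains at most two elements of $I$. The set $[n]$ is covered by at most $n/m+q_m$ such progressions, so
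\[
|I|\le2n/m+2q_m .
\]

In both cases $m$ can be taken arbitrarily large, so $(U,V)$ is negligible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:log2}]
For $S\subset[n]$ let $A_S=\{\mathbf 0\}\cup\{\sigma^{-i}e\colon i\in S\}$. Then $e\in\sigma^i(A_S)$ if and only if $i\in S$. So these $2^n$ sets are at mutual $d_{H,n}$-distance at least $d(e,Y\setminus\{e\})>0$. Hence $\htop(\bar f)\ge\log2$.

For the opposite inequality fix $\epsilon>0$. Let $(U_0,V_0)$ be provided by Lemma~\ref{lem:negligible} for $z=\mathbf 0$. Choose $r$ such that $\sigma^ke\in\Int U_0$ for $|k|>r$. Then choose an open neighborhood $O$ of $e$ in $X$ with $\diam\sigma^k(O)<\epsilon$ for $|k|\le r$. The compact set
\[
X\setminus\Bigl(\Int U_0\cup\bigcup_{|k|\le r}\sigma^k(O)\Bigr)
\]
misses $Y$. By Lemma~\ref{lem:negligible} it is covered by sets $U_1,\dots,U_p$ coming from negligible pairs $(U_l,V_l)$ with $\diam V_l<\epsilon$.

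Partition $2^X$ by applying Lemma~\ref{lem:classes} to $(U_0,V_0),\dots,(U_p,V_p)$. Refine this partition by recording, for each $-r\le i<n+r$, whether $\sigma^i(A)$ meets $O$. There are at most $2^{n+2r}e^{o(n)}$ classes.

Let $A,B$ be in the same class, let $i\in[n]$ and let $y\in\sigma^i(A)$. If $y\in U_l$ for some $l$, then $\sigma^i(B)$ meets $V_l$. Otherwise $y\in\sigma^k(O)$ for some $|k|\le r$. Then $\sigma^{i-k}(A)$ meets $O$, hence so does $\sigma^{i-k}(B)$, and $\sigma^i(B)$ meets $\sigma^k(O)$. In both cases $d(y,\sigma^i(B))<\epsilon$. By symmetry $d_{H,n}(A,B)\le\epsilon$. Therefore $s_n(2^X,\epsilon)\le2^{n+2r}e^{o(n)}$, and $\htop(\bar f)\le\log2$.
\end{proof}

\end{document}
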